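# On the cones of effective cycles on the Hilbert schemes of points in the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cone of effective surfaces on the Hilbert scheme $X^{[n]}$ of points in $X=\mathbb P^2$ for every $n\ge4$. We then prove that the pseudoeffective cone of $k$-cycles is not rational polyhedral when $22\le k\le 2n-2$, and has infinitely many extremal rays when $34\le k\le 2n-4$.

## 1. Introduction

Let $X$ be the complex projective plane, and let $\overline{\rm Eff}_k(X^{[n]})\subset H_{2k}(X^{[n]},\mathbb R)$ be the closed cone spanned by the $k$-dimensional subvarieties of the Hilbert scheme of $n$ points. Li, Qin and Zhang [LQZ] proved that $\overline{\rm Eff}_1(X^{[n]})$ is spanned by two explicit rational curves. At the other end, $X^{[n]}$ is a Mori dream space [ABCH], and its cone of effective divisors was found by Huizenga [Hui]. To our knowledge, the intermediate cones have been computed only for $n\le3$. Ryan [Rya] treated $n=2$, and Ryan and Stathis [R-S] treated $n=3$, $k=2,3$ (see [Mor] for three points in $\mathbb P^3$). In this paper we extend the theorem of [LQZ] from curves to surfaces, and show that no such theorem holds for cycles of dimension at least $22$ and codimension at least $2$.

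Fix a line $L\subset X$ and a point $p\in L$, and put
$$e_n=\max\Big\{\sum m_i^2\ \Big|\ m_i\in\mathbb Z_{>0},\ \sum\tbinom{m_i+1}2=n-1\Big\}.\tag{1.1}$$
We define seven surfaces in $X^{[n]}$.

- $S_1$ (resp. $S_2$) consists of all $Z_p+Z_0$, where $Z_p$ has length $5$ (resp. $4$), $\mathfrak m_p^3\subset I_{Z_p}\subset\mathfrak m_p^2$, and $Z_0$ is fixed away from $p$. When $n=4$, $S_1$ consists instead of the unions of two length-$2$ schemes supported at two fixed points.
- $S_3$ (resp. $S_4$) consists of all $Z$ which contain a divisor $(n-2)p+q$ of $L$ with residual point $p$ (resp. $q$).
- $S_5$ is a plane in $L^{[n]}\cong\mathbb P^n$.
- $S_6$ is the closure of $\{Z_0+q\}$, where $q$ moves in $X$ and $Z_0$ is a fixed union of fat points whose multiplicities attain (1.1).
- $S_7$ consists of the divisors $(n-1)p+q$ on all the lines through $p$.

In sections 3 and 4, we prove the following.

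**Theorem A.** *Let $n\ge4$. The cone $\overline{\rm Eff}_2(X^{[n]})$ is spanned by $S_1,\dots,S_7$, and each of them spans an extremal ray. The dual cone of nef classes has exactly eight extremal rays.*

The eight nef classes are listed in Theorem 4.6. In sections 5, 6 and 7, we turn to higher dimensions.

**Theorem B.** *If $22\le k\le2n-2$, then $\overline{\rm Eff}_k(X^{[n]})$ is not rational polyhedral. In particular, it is not spanned by finitely many subvarieties.*

**Theorem C.** *If $34\le k\le2n-4$ or $n+10\le k\le 2n-4$, then $\overline{\rm Eff}_k(X^{[n]})$ has infinitely many extremal rays.*

The upper bound in Theorem B is sharp, since the cone of divisors is rational polyhedral. We do not settle the dimensions $3\le k\le21$.

Theorems B and C are proved by recovering, from a linear section of $\overline{\rm Eff}_k(X^{[n]})$, a cone of curves on the plane blown up at $N$ very general points. We then apply Nagata's conjecture, proved in [Nag] when $N$ is a square and recently in [OAI] in general. For $34\le k\le 2n-19$, only [Nag] is needed (Remark 7.6).

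Cones of cycles on a Mori dream space were already known not to be polyhedral in general [DELV]. Blow-ups of the plane were used to produce non-polyhedral cones of cycles in [CLO] (see also [L-U]). Baltes [Bal] related Seshadri constants to divisors on nested Hilbert schemes.

**Conventions.** Varieties are irreducible. We write $s_2=c_1^2-c_2$, and identify a class of top degree with its degree. A nonzero pseudoeffective class has positive degree with respect to an ample divisor, so a pseudoeffective cone is spanned by its extremal rays.

## 2. Basic facts about the Hilbert scheme of points in the plane

A *family* is a morphism from a smooth projective variety $V$ to $X^{[n]}$. We write $Z$ for its members, and use the same letter for a class and its pull-back. Passing to a smooth generically finite cover of $V$ preserves the signs of intersection numbers, and we do so freely.

Let $E_t=E_t(Z)$ be the bundle with fiber $H^0(\mathcal O_Z(t))$. On a cover there is a flag of families $Z^1\subset\dots\subset Z^n=Z$. The sheaf $I_{Z^{b-1}}/I_{Z^b}$ is a line bundle on the graph of a morphism $x_b:V\to X$. Let $\ell_b$ be its class, and let $h_b$ be the pull-back of a line by $x_b$. The Chern roots of $E_t$ are the $\ell_b+th_b$. Comparing coefficients in ${\rm ch}(E_t)$, we see that
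$$H=\sum h_b,\qquad P=\sum h_b^2,\qquad Q=\sum\ell_bh_b,\qquad \bar Q=\sum\ell_bh_b^2\tag{2.1}$$
come from rational classes on $X^{[n]}$.

The class $H$ is the pull-back of an ample class by the Hilbert–Chow morphism $\rho$. Put $A=c_1(E_{n-1})$. By [LQZ], $A$ is nef and $A+H$ is ample.

The Hilbert function of $Z$ increases strictly until it reaches $n$. Hence $H^0(\mathcal O_X(n-1))$ generates $E_{n-1}$. Moreover, $H^0(\mathcal O_X(n-2))\to E_{n-2}$ is onto outside the locus $W$ of collinear subschemes, and has corank one along $W$. Recall that $c_2\ge0$ and $s_2\geq 0$ for a globally generated bundle on a surface.

For $\Gamma\subset X$, let $M_m(\Gamma)$ consist of the length-$m$ schemes supported at a single point of $\Gamma$. By [Bri], $M_m(p)$ is a rational variety of dimension $m-1$ in which the curvilinear schemes are dense. On it, $E_0$ is globally generated with ample determinant.

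Let $\lambda$ be a partition of $n$ with $s$ parts, and let each $\Gamma_i$ be a general point, a general line or $X$. Take the closure of the set of disjoint unions $\sum Z_i$ with $Z_i\in M_{\lambda_i}(\Gamma_i)$. By [Nak, Gro], the classes so obtained, indexed by the unordered collections of pairs $(\lambda_i,\dim\Gamma_i)$, form a basis of $H_*(X^{[n]},\mathbb Q)$. We call it the Nakajima basis. In particular, $\dim H_4=6$ for $n\ge4$. When all $\Gamma_i=X$ we denote the closure by $Y_\lambda$; it has dimension $n+s$.

Finally, let $J$ be an ideal sheaf of finite colength on a smooth surface. Let $m_i$ be its multiplicities at its base points, including the infinitely near ones. Its total Hilbert–Samuel multiplicity is $e(J)=\sum m_i^2$. The Hoskin–Deligne formula [H-S, Chapter 14] gives ${\rm colength}(J)\ge\sum\binom{m_i+1}2$. Therefore
$$e(J)\le2\,{\rm colength}(J),\qquad\text{and}\qquad e(J)\le e_n\ \text{ if }\ {\rm colength}(J)=n-1.\tag{2.2}$$

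## 3. Six classes and the removal of a point

We define five classes of codimension two:
$$\pi=H^2-P,\qquad \tau=Q+\pi/2,\qquad \sigma=AH-2\tau-(n-1)P,$$
$$\alpha=c_2(E_{n-2}),\qquad\beta=s_2(E_{n-1})-(n-2)\tau .$$
Put $u=t-n+1$. Expanding in the Chern roots, we obtain
$$\begin{aligned}c_2(E_t)&=\alpha+(u+1)(\sigma+\tau)+\tbinom{u+1}2\pi,\\ s_2(E_t)&=\beta+u\sigma+(3u+n-2)\tau+\tbinom u2\pi+\big(t^2-(n-1)^2\big)P.\end{aligned}\tag{3.1}$$
For $n=3$ these agree with the formulas of [R-S]. Put $d=\binom{n-1}2$ and $g=(n-1)^2-e_n$. Since $n-1\le e_n<2(n-1)$, we have $0<g\le2d$ for $n\ge3$.

**Lemma 3.2.** *For $n\ge5$, the values of $(\alpha,\beta,\sigma,\tau,\pi,P)$ on $S_1,\dots,S_5$ are the first five unit vectors. The values on $S_6$ and $S_7$ are*
$$(0,g,0,0,0,1)\qquad\text{and}\qquad(-d,0,d,0,0,1).$$
*The same holds for $n=4$, except that $S_1$ gives $(1,1,0,0,0,0)$.*

*Proof.* By (3.1), it suffices to compute the pair $(c_2(E_t),s_2(E_t))$.

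Up to trivial pieces, $E_t$ is the universal quotient bundle of rank two on $S_1$ and of rank one on $S_2$. This gives $(1,0)$ and $(0,1)$. For $n=4$, the surface $S_1\cong\mathbb P^1\times\mathbb P^1$ gives $(1,1)$.

The family $Z^-=(n-2)p+q$ is a complete intersection of bidegrees $(0,1)$ and $(1,n-1)$ in $L\times X$, and $\deg E_t(Z^-)=u+1$. Let $\mathcal V$ be the rank-two bundle on $L$ with fiber $I_{Z^-}(t)\otimes\mathbb C_p$ (resp. $I_{Z^-}(t)\otimes\mathbb C_q$). Its degree is $-1$ (resp. $2t-n-1$). The surface $S_3$ (resp. $S_4$) is parameterized by the bundle of rank-one quotients of $\mathcal V$, and $E_t$ is an extension of $E_t(Z^-)$ by the tautological line bundle. This gives $(u+1,u+1+\deg\mathcal V)$.

On $S_5$ we have $c(E_t)=(1-H)^{-u}$, which gives $\big(\binom{u+1}2,\binom u2\big)$.

The surface $S_6$ is parameterized by the blow-up of $I_{Z_0}$. There $E_t$ is an extension of a trivial bundle by a line bundle of square $t^2-e(I_{Z_0})$. This gives $(0,t^2-e_n)$.

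The surface $S_7$ is the blow-up $\mathbb F$ of $X$ at $p$, with exceptional curve $C_p$. Here $E_t$ is an extension of a bundle of degree $d$, pulled back from the pencil of lines through $p$, by $\mathcal O_X(t)(-(n-1)C_p)$. This gives $(du,\ du+t^2-(n-1)^2)$. ∎

**Lemma 3.3.** *Let $S\subset X^{[n]}$ be a surface. If $S\not\subset W$, then $\alpha\ge0$ on $S$. If $S\subset W$, then $\alpha=\binom d2\eta^2-dP$ on $S$, where $\eta$ is the pull-back of a line in the dual plane.*

*Proof.* Suppose $S\not\subset W$, and take $n-1$ general forms of degree $n-2$. As sections of $E_{n-2}$, they become dependent in codimension two on $S\setminus W$, and in codimension one on $S\cap W$. So their dependency locus is finite, and $c_2(E_{n-2})\ge0$.

On $W$, let $U_t$ be the bundle of forms of degree $t$ on the line spanned by $Z$. Then $c(U_t)=(1-\eta)^{-\binom{t+1}2}$ and $E_{n-1}=U_{n-1}$. Hence $E_{n-2}/U_{n-2}$ is a line bundle of class $(n-1)\eta-H$, and
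$$\alpha=\tbinom{d+1}2\eta^2+d\eta\big((n-1)\eta-H\big).$$
Summing the flag variety relations $h_b^2-h_b\eta+\eta^2=0$ gives $H\eta=P+n\eta^2$. The formula follows. ∎

Next, consider a family over a curve whose members are supported on a line $\Lambda=\{w=0\}$. For the general member, $(I_Z:w^i)$ cuts out a divisor $D_i$ on $\Lambda$, of degree $n_i$. We have $D_0\ge D_1\ge\cdots$ and $\sum D_i=\rho(Z)$. Let $\xi_i$ be the degree of the resulting map from the curve to $\Lambda^{[n_i]}\cong\mathbb P^{n_i}$, so that $H=\sum\xi_i$.

**Lemma 3.4.** (i) $A\ge\sum_i(n-i-n_i)\xi_i$.

(ii) *Let $x$ be a map of degree $h\geq 0$ from the curve to $\Lambda$. If the component of the general $Z$ at $x$ is not contained in $\Lambda$, then $H\ge2h$ and $A\ge H+(n-3)h$.*

*Proof.* (i) The bundle with fiber $H^0(I_Z(n-1))$ has degree $-A$. Filter it by the order of vanishing along $\Lambda$. For $0\le i<n$, the $i$-th graded piece injects into the bundle with fiber $H^0(\mathcal O_\Lambda(n-1-i)(-D_i))$. The latter is a sum of $n-i-n_i$ line bundles of degree $-\xi_i$. On both sides the ranks add up to $\binom{n+1}2-n$. So all these injections are generically bijective, and (i) follows.

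(ii) We have $x\le D_1$, so $\xi_0,\xi_1\ge h$. If $n_0\ge2$, then $n-i-n_i\ge1$ whenever $n_i>0$. Hence
$$A-H\ge(n-1-n_0)h+(n-2-n_1)h\ge(n-3)h.$$
If $n_0=1$, then $\xi_i=h$ for all $i<n$, and $A-H\ge\big(\binom n2-n\big)h\ge(n-3)h$. ∎

We now describe the removal of a point. Take a family over a surface, with $n\ge2$ and $\rho(Z)=\sum x_b$. Suppose that the general member has length $\mu$ at $x_n$. Let $a\le\mu-1$ be the largest integer such that $\mathfrak m_{x_n}^a\mathcal O_{Z,x_n}\ne0$ for the general member. Choose a general point $o\in X$. Let $\phi_b=\det(o,x_b,\cdot)$ be the equation of the line $\overline{ox_b}$, and put
$$\phi=\phi_n^a\prod_{x_b\ne x_n}\phi_b,$$
where the $x_b$ are compared as morphisms.

Powers of linear forms span $\mathfrak m^a/\mathfrak m^{a+1}$. So for the general member, $\phi$ generates an ideal of length one in $\mathcal O_Z$, supported at $x_n$. After blowing up the surface, these ideals define a family $Z'\subset Z$ of length $n-1$. We mark its classes with primes, and put
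$$\nu=A-A'=\ell_n+H'+(n-1)h_n.$$
By flatness, $\phi$ vanishes on the whole family $Z'$. It therefore gives a nonzero section of a twist of $I_{Z'}/I_Z$. If $R$ is the divisor of zeros of this section, then
$$\nu=R+2(\mu-1-a)h_n.\tag{3.5}$$

**Lemma 3.6.** *If $h_n^2=0$, then $P=P'$ and*
$$\tau-\tau'=\nu h_n,\qquad \sigma-\sigma'=\nu(H'-h_n)+A'h_n-P,$$
$$\beta-\beta'=\nu\big(A-H-(n-3)h_n\big)+(n-1)P.$$

*Proof.* The formulas for $P$, $\tau$ and $\sigma$ follow directly from the definitions. The last Chern root of $E_{n-1}$ is $\nu-H'$, so $s_2(E_{n-1})=s_2(E_{n-1}')+(\nu-H')A$. By (3.1) for $Z'$,
$$s_2(E'_{n-1})=\beta'+\sigma'+n\tau'+(2n-3)P=\beta'+(n-2)\tau'+A'H'+(n-1)P.$$
Subtracting $(n-2)\tau$ from $s_2(E_{n-1})$ gives the last formula. ∎

## 4. The cone of effective surfaces

Let $\mathbf B\subset{\rm PGL}_3$ be the stabilizer of the flag $(p,L)$. Since $\mathbf B$ is connected and solvable, every effective cycle is rationally equivalent to an effective sum of $\mathbf B$-invariant subvarieties [Hir, FMSS]. We begin with the surfaces whose members are supported on $L$.

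**Proposition 4.1.** *For a family over a surface whose members are supported on $L$, we have $P=0$ and $\beta,\sigma,\tau\ge0$.*

*Proof.* All the $h_b^2$ vanish, so $P=0$. We use induction on $n$; the three classes vanish for $n=1$. Remove a point as above, with $o\notin L$. We claim that $\nu$ is a sum of curves along which the component of $Z$ at $x_n$ is not contained in $L$.

If $a<\mu-1$, then $I_Z\subset\mathfrak m_{x_n}^2$ for the general member, and hence for every member. So the claim follows from (3.5).

If $a=\mu-1$, then $\nu=R$ and $\phi=\prod_{b<n}\phi_b$. Suppose that the component of some member at $x_n$ lies in $L$ and has length $\mu^*$. Then $\phi|_L$ vanishes at $x_n$ to order exactly $\mu^*-1$. So $\phi\notin I_Z$, and this member does not lie on $R$. This proves the claim.

By Lemma 3.4 (ii), the three differences in Lemma 3.6 are nonnegative. ∎

Now let $S$ be a $\mathbf B$-invariant surface with a member $Z$ whose support contains a point $q\notin L$. Such pairs $(Z,q)$ form a set of dimension at most two, which maps equivariantly onto the orbit $X\setminus L$. The fibers are therefore finite, and $Z$ is fixed by the stabilizer of $q$. This stabilizer is a Borel subgroup of ${\rm GL}_2$, and its only fixed points in $X$ are $p$ and $q$. It follows that $S$ is the closure of a set $\{Z_q+Z_p\mid q\in X\setminus L\}$ with the following two properties.

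- If $w$ is the equation of $\overline{pq}$, then $I_{Z_q}=\sum_iw^i\mathfrak m_q^{m_i}$, where $m_0>m_1>\cdots$ decreases strictly until it reaches $0$.
- The scheme $Z_p$ is supported at $p$ and depends only on the line $\overline{pq}$. Its ideal is generated by products of linear forms vanishing at $p$.

We call any family of this shape *standard*. Removing a point at $p$ from a standard family gives a standard family.

Let $m=\sum m_i$, let $h$ be the pull-back of a line by $q$, and let $b\ge0$ be the degree of $E_0(Z_p)$ on the pencil of lines through $p$. Then $H=mh$ and $P=m$. When $q$ moves on a general line, the conormal and cotangent spaces of $\overline{pq}$ at $q$ form line bundles of degrees $-2$ and $-1$. Hence
$$Q=-\sum_i\Big(2im_i+\tbinom{m_i}2\Big),\qquad Ah=m(n-1)+Q+b.$$
This yields
$$\tau=\sum_{i<j}(m_i-2)m_j\ge0,\qquad \sigma=m(m-1)\Big(n-1-\frac m2\Big)+(m-2)\tau+mb\ge0.\tag{4.2}$$

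**Proposition 4.3.** *For a standard family, $\beta\ge0$. Moreover, unless $m=1$ and $b=0$,*
$$\gamma\overset{\rm def}=\beta+2(\sigma-dP)\ge0 .$$

*Proof.* When $n>m$, we remove a point at $p$. Then $h_n=0$ and $\nu=R$, and Lemma 3.6 gives
$$\beta-\beta'=R(A-H)+(n-1)m,\qquad\gamma-\gamma'=R(A+H)-(n-1)m.\tag{4.4}$$
Let $F$ be the curve on which $q$ runs along $\overline{op}$. Near a general point of $F$, the section defining $R$ is $\det(o,q,p)^m\phi_n^a\in\mathcal O_{Z_p}$. Hence $R\ge mF$.

(i) We prove $\beta\ge0$. If $m_1=0$, then $\tau=0$ and $\beta=s_2(E_{n-1})\ge0$. If $m_1>0$, then no member is collinear, so $E_{n-2}$ is globally generated and $A-H$ is nef. By (4.4) we may assume $n=m$. Then $\pi=(n-1)P$, and $\sigma\ge(n-2)\tau$ by (4.2). So (3.1) gives
$$0\le s_2(E_{n-2})=\beta-\sigma+(n-5)\tau-(n-2)P\le\beta .$$

(ii) We prove $\gamma\ge0$ for $m\ge2$. If $n=m$, then $\sigma\ge dP$ by (4.2), and we are done by (i). By (4.4), it remains to show that $R(A+H)\ge(n-1)m$ when $n>m$.

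If $m_1>0$, then $(A+H)F\ge n-1$ by Lemma 3.4 (ii), which suffices.

Let $m_1=0$. Let $r$ be the length of $Z_p\cap\overline{pq}$ for general $q$, and put $r'=n-m-r$. By Lemma 3.4 (i), $(A+H)F\ge m(r'+1)$. If $r'\ge r-1$, this is at least $m+2r'\ge n-1$, which again suffices.

Suppose that $r'\le r-2$. The residual scheme of $Z_p$ with respect to $\overline{pq}$ has length $r'$, so $w\mathfrak m_p^{r-2}\subset I_{Z_p}$. Since $I_{Z_p}$ is homogeneous, it follows that $a=r-1$. Modulo $w$, the form $\phi_n$ vanishes along $F$. So $\phi_n^{r-1}\in\mathcal O_{Z_p}$ vanishes to order at least $r-1$ along $F$. Thus $R\ge(m+r-1)F$, and
$$R(A+H)\ge m(m+r-1)(r'+1)\ge m(n-1).$$

(iii) Let $m=1$, and define $r$ as above. View $\mathbb F$ as the incidence divisor in $\mathbb P^1\times X$, where $\mathbb P^1$ is the pencil of lines through $p$. The ideal of the family $Z_p\subset\mathbb P^1\times X$ generates an ideal $J(-rC_p)\subset\mathcal O_{\mathbb F}$, with $J$ of finite colength. After blowing up $J$, the bundle $E_t$ is an extension of $E_t(Z_p)$ by this ideal twisted by $th$. Therefore
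$$\beta=b(n-1-r)+(n-1)^2-r^2-e(J),\qquad\sigma=b.\tag{4.5}$$
Let $Z''$ be the residual scheme of $Z_p$ with respect to $\mathbb F$. Push forward to $\mathbb P^1$ the exact sequence
$$0\to\mathcal O_{Z''}(-\mathbb F)\to\mathcal O_{Z_p}\to\mathcal O_{\mathbb F}/J(-rC_p)\to0.$$
The first term is a globally generated sheaf of rank $n-1-r$ twisted by $\mathcal O(-1)$. The last has degree $\binom r2+{\rm colength}(J)$. Hence
$${\rm colength}(J)\le b+(n-1-r)-\tbinom r2.$$
By (2.2) and (4.5), $\gamma\ge(b-1)(n-1-r)$. This is nonnegative when $b\ge1$. ∎

**Theorem 4.6.** *For $n\ge5$, the cone $\overline{\rm Eff}_2(X^{[n]})$ has the seven extremal rays spanned by $S_1,\dots,S_7$. Its dual has the eight extremal rays spanned by*
$$\pi,\quad P,\quad\tau,\quad\sigma,\quad\beta,\quad\alpha+dP,\quad\alpha+\sigma,\quad d\beta+g(\sigma-dP).$$
*The same holds for $n=4$, with $\beta$ replaced by $\theta=\beta-\alpha-3P$ and $g$ replaced by $2$.*

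*Proof.* (i) We check that the eight displayed classes are nonnegative on every $\mathbf B$-invariant surface $S$, for all $n\geq 4$. This is clear for $\pi$ and $P$. For $\tau,\sigma,\beta$ it follows from Proposition 4.1, (4.2) and Proposition 4.3. For $\alpha+dP$ it follows from Lemma 3.3.

The same lemma gives $\alpha\ge0$ unless $S$ is standard and contained in $W$. In that case $\tau=0$, so $\alpha+\sigma=c_2(E_{n-1})\ge0$.

The last class equals $\frac g2\gamma+(d-\frac g2)\beta$. So it is nonnegative, except possibly when $S$ is standard with $m=1$ and $b=0$. Then $Z_p$ is constant, $\sigma=0$, and $\beta=(n-1)^2-e(I_{Z_p})\ge g$ by (2.2). This settles that case as well.

(ii) Let $n\ge5$. Take a homology class on which the eight classes are nonnegative, and put $c=\min(P,\sigma/d)$. By Lemma 3.2 and $\dim H_4=6$, the class equals
$$(\alpha+dc)S_1+\big(\beta-g(P-c)\big)S_2+(\sigma-dc)S_3+\tau S_4+\pi S_5+(P-c)S_6+cS_7 .$$
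All the coefficients are nonnegative, so the $S_i$ span the cone. The only linear relation among them is
$$dS_1+gS_2+S_7=dS_3+S_6.$$
It has at least two terms on each side, so every $S_i$ is extremal. The facets are obtained by omitting $S_4$, or $S_5$, or one term from each side. Hence there are eight facets.

(iii) Let $n=4$, so that $d=3$ and $g=5$. After the stated replacement, the values in Lemma 3.2 take the same form as for $n\ge5$. By (ii), it remains to prove that $\theta\ge0$ and $3\theta+2\sigma\ge6P$ on every $\mathbf B$-invariant surface $S$.

Let $T$ be the closure of the set of reduced schemes with three collinear points. The divisor $T$ misses a pencil of degree $4$ on a smooth conic, on which $A=3$ and $H=2$. So its class is a positive multiple of $2A-3H$.

Every member of $T$ has a unique trisecant line. Let $\eta$ be the resulting class on $T$ pulled back from the dual plane, and let $\Theta\subset T$ be the locus where the trisecant passes through a general point $o$. Then $\Theta$ misses $S_1,S_3,S_4,S_5$. It also misses the surface obtained by adding a point to three fixed non-collinear points. These five classes are independent, so $\Theta$ is a multiple of $\theta-3P$.

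For $S\subset T$ we have $\Theta\cdot S=\eta\cdot T\cdot S$. Testing on $S_7$, we find that the multiple is positive, and that
$$\theta-3P=\eta(2A-3H)\quad\text{on every }S\subset T.\tag{4.7}$$
There are three cases.

- If $S\not\subset T$, then $S\cap\Theta$ is finite. So $\theta\ge3P$, which gives both inequalities.
- Let $S\subset T$ have its members supported on $L$. Along $S\cap \Theta$ the trisecant differs from $L$, so $(n_i)$ is $(2,1,1)$ or $(1,1,1,1)$. Lemma 3.4 (i) gives $2A\ge3H$ there. Hence $\theta\ge0=P$.
- Let $S\subset T$ be standard. If the trisecant is $L$, then $\theta=3P$. Otherwise it is $\overline{pq}$, and (4.7) gives $\theta=2AF\geq 0$. If $S\not\subset W$, then $AF\ge HF=P$, because $E_{n-2}$ is generically generated by sections on $F$. If $S\subset W$, then $\sigma\ge-\alpha=3P$ by Lemma 3.3. ∎

## 5. The Nagata class in families

From now on $N\ge10$. We use the following theorem. It is due to Nagata [Nag] when $N$ is a square, and is proved for all $N$ in [OAI] (see also [Tev, Eck]).

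**Theorem 5.1.** *A plane curve of degree $d>0$ with multiplicities $m_i$ at $N$ very general points satisfies $\sum m_i<d\sqrt N$.*

Let $\widetilde X$ be the blow-up at such points. Let $h$ be the class of a line and $C_i$ the exceptional curves. The class $\omega=\sqrt Nh-\sum C_i$ has square zero and is positive on every curve. Such classes are studied in [CHMR].

**Lemma 5.2.** *A pseudoeffective class on $\widetilde X$ orthogonal to $\omega$ is a multiple of $\omega$. If $C$ is the exceptional curve over any point of $\widetilde X$, then $\omega-\epsilon C$ is not pseudoeffective for $\epsilon>0$.*

*Proof.* Take the Zariski decomposition of a pseudoeffective class orthogonal to $\omega$. Both parts are orthogonal to $\omega$. The nef part is a multiple of $\omega$ by the Hodge index theorem. The negative part is zero on $\widetilde X$, and is a nonnegative multiple of $C$ on the blow-up. ∎

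Let $X_N\to X^N$ be the iterated blow-up of [Kle]. It is a smooth projective variety parameterizing sequences $q_1,\dots,q_N$ of possibly infinitely near points, and $X_{N+1}\to X_N$ is the family of blown-up planes. We denote the extra point by $q_0$.

The Picard group of $X_{N+1}$ has a basis consisting of the pull-backs $h_i$ of a line and the prime divisors $\Delta_{ij}$ over the diagonals. An integral class
$$G=\sum d_ih_i-\sum m_{ij}\Delta_{ij}$$
is effective exactly when some nonzero form of multidegree $(d_i)$ vanishes to order at least $m_{ij}$ along each diagonal $\{q_i=q_j\}$. In particular, $d_i\ge0$ and $m_{ij}\le d_i$ for pseudoeffective $G$. Put
$$\kappa(G)=\Big(d_0,\sum_im_{0i}\Big),\qquad\mathcal K_N=\kappa\big(\overline{\rm Eff}{}^1(X_{N+1})\big).$$
Every effective class on the very general fiber $\widetilde X$ extends to an effective class on $X_{N+1}$. So Theorem 5.1 and the Riemann–Roch theorem give
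$$\overline{\mathcal K_N}=\{(d,m)\mid d\ge0,\ m\le d\sqrt N\}.\tag{5.3}$$
This cone is irrational unless $N$ is a square. For squares we have the following substitute.

**Proposition 5.4.** *If $N=s^2$ with $s\ge4$, then $\mathcal K_N$ is not closed.*

*Proof.* We first show that $\omega$ is nef on the fibers of $X_{N+1}\to X_N$ outside a countable union of subvarieties of codimension at least two. The locus where it is not nef is a countable union of subvarieties.

Let $\Gamma$ be a smooth plane curve of degree $s$. Choosing the points on its successive strict transforms defines a morphism $\Gamma^N\to X_N$. Over the image, $\omega$ is the class of an irreducible curve of square zero, so it is nef. Since $\Gamma$ has positive genus, the fiber classes and the diagonals of $\Gamma^N$ are numerically independent. So ${\rm Pic}(X_N)\to{\rm Pic}(\Gamma^N)$ is injective, and every prime divisor of $X_N$ meets the image. This proves the assertion.

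Now fix very general points $q_2,\dots,q_N$, and let $q_1$ move on a very general line $\Lambda$. Over $\Lambda$ we obtain a threefold $\mathcal X$, the blow-up of $\Lambda\times X$ along $N$ disjoint sections. The class $\omega$ is nef on every fiber of $\mathcal X\to\Lambda$.

Suppose that $\kappa(G)=(s,N)$ for a pseudoeffective $G$. By Lemma 5.2, $G$ restricts to $\omega$ on the fibers. Since $\mathcal X$ is very general, $G|_{\mathcal X}$ is a limit of effective $\mathbb Q$-divisors $G_j$. The one nonconstant section has normal bundle of degree $3$, so
$$(G|_{\mathcal X})^3=3-3s<0.$$
Hence $G\cdot\Sigma<0$ for some curve $\Sigma\subset\mathcal X$, and $\Sigma$ must dominate $\Lambda$.

Choose an ample $D$ such that $T_{\mathcal X}(D)$ is globally generated. If an effective divisor $G'$ has multiplicity $\mu$ along $\Sigma$, its leading term is a nonzero section of ${\rm Sym}^\mu\Omega_{\mathcal X}\otimes\mathcal O(G')$ on $\Sigma$. So $(G'+\mu D)\cdot\Sigma\ge0$. It follows that ${\rm mult}_\Sigma G_j\ge\epsilon$ for some $\epsilon>0$ and all large $j$. Restricting to a very general fiber, we contradict Lemma 5.2. Thus $(s,N)$ lies in $\overline{\mathcal K_N}$ but not in $\mathcal K_N$. ∎

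## 6. Cycles contracted by the Hilbert–Chow morphism

In this section, we describe a face of $\overline{\rm Eff}_{n+N}(X^{[n]})$. Faces defined by a morphism were studied in [DJV, F-L]. Lemma 6.1 is a variant of the treatment of extremal classes in [F-L], and the last step in the proof of Theorem 6.2 is close to [Leh].

Call a class $\zeta'$ on a smooth projective variety *generic* if $\zeta'=\lim c_j[Y_j]$, where $c_j>0$, the $Y_j$ are subvarieties, and each proper closed subset contains $Y_j$ for only finitely many $j$. A generic class has the following properties.

(a) If $D$ is an effective divisor, then $D\zeta'$ is pseudoeffective.

(b) If $\Theta$ is a product of nef divisors and $\Theta\zeta'\ne0$, then $\Theta\zeta'$ has positive degree with respect to every big and nef divisor. This follows from (a), since a big divisor is the sum of an ample and an effective $\mathbb Q$-divisor.

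(c) Fix finitely many nef divisors. Let $\mathcal J$ be the set of top-degree monomials in them which are positive on $\zeta'$. Suppose that $M,M'\in\mathcal J$ and that a variable $y$ occurs more often in $M$ than in $M'$. Then some variable $z$, occurring more often in $M'$ than in $M$, satisfies $Mz/y\in\mathcal J$ and $M'y/z\in\mathcal J$. Indeed, by [B-H, Theorems 4.6 and 2.25], volume polynomials of nef divisors and their limits are Lorentzian, and so have M-convex support.

**Lemma 6.1.** *Let $\zeta$ span an extremal ray of $\overline{\rm Eff}_k(X^{[n]})$. There is a subvariety $V\subset X^{[n]}$ such that, for every generically finite surjection $\varphi:V'\to V$ with $V'$ smooth and projective, $\zeta$ is the push-forward of a generic class $\zeta'$ on $V'$.*

*Proof.* The extreme points of the closed convex hull of a bounded set lie in the closure of that set. So $\zeta=\lim c_j[Y_j]$ for subvarieties $Y_j$. Let $V$ be a minimal closed subset containing $Y_j$ for infinitely many $j$, and discard the other $j$. Then $V$ is irreducible.

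Lift $c_j[Y_j]$ to a multiple of a $k$-dimensional subvariety of $V'$. Each proper closed subset of $V'$ contains only finitely many of these lifts. Their degrees are bounded with respect to the big and nef divisor $\varphi^*(A+H)$. As in (b), they are then bounded with respect to an ample divisor. So a subsequence converges. ∎

Let $n\ge N+2$, and let $\lambda=(\lambda_0,\dots,\lambda_N)$ be a partition of $n$ with $N+1$ parts. Let $\widehat Y_\lambda$ be the normalization of the closure of
$$\Big\{(Z,q_0,\dots,q_N)\ \Big|\ \rho(Z)=\sum\lambda_iq_i,\ \text{the }q_i\text{ are distinct}\Big\}.$$
It has dimension $n+N+1$ and is finite over $Y_\lambda$. Away from the diagonals it is a fiber bundle over $X^{N+1}$, with rational fibers of dimension $f=n-N-1\geq 1$. Let $\lambda^{ij}$ be obtained from $\lambda$ by merging the parts $\lambda_i$ and $\lambda_j$.

For dimension reasons, a prime divisor of $\widehat Y_\lambda$ lying over the diagonals dominates some $\{q_i=q_j\}$ and maps onto $Y_{\lambda^{ij}}$. Each pair $i,j$ occurs, as one sees by colliding two schemes along a smooth curve.

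Such a divisor dominates $\Delta_{ij}\subset X_{N+1}$. Indeed, over a general point of the diagonal, $\widehat Y_\lambda$ is analytically a product with one factor $\widehat Y_{(\lambda_i,\lambda_j)}$. The group ${\rm PGL}_3$ acts on this factor, and acts transitively on the exceptional divisor of $X_2$.

Thus *every prime divisor of $\widehat Y_\lambda$ dominates either $X_{N+1}$ or a prime divisor of $X_{N+1}$.* Pulling divisors back to $\widehat Y_\lambda$ and pushing them forward defines a linear map
$$\Psi_\lambda:N^1(X_{N+1})\to H_{2(n+N)}(X^{[n]},\mathbb R).$$
It sends each prime divisor to a positive multiple of the class of a subvariety. The class $\Psi_\lambda(h_i)$ is a positive multiple of the Nakajima class in which the $i$-th point lies on a line and the others are free. The class $\Psi_\lambda(\Delta_{ij})$ is a positive multiple of $[Y_{\lambda^{ij}}]$. These multiples are invariant under the permutations preserving $\lambda$.

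**Theorem 6.2.** *Let $n\ge N+2$ and $k=n+N$. The face $\{\zeta\mid H^{2N+2}\zeta=0\}$ of $\overline{\rm Eff}_k(X^{[n]})$ equals $\sum_\lambda\Psi_\lambda\big(\overline{\rm Eff}{}^1(X_{N+1})\big)$, where $\lambda$ runs over the partitions of $n$ with $N+1$ parts.*

*Proof.* The sum lies in the face, since a divisor of $X_{N+1}$ has dimension $2N+1$. Conversely, let $\zeta$ be extremal in the face, and take $V$ as in Lemma 6.1. By (b), $H^{2N+2}\zeta'=0$ on every $V'$.

Let $f'$ be the dimension of the general fiber of $\rho|_V$. Choose $V'$ with a morphism to $\mathbb P^{f'}$ such that $V'\to\rho(V)\times\mathbb P^{f'}$ is generically finite. Let $D$ be the pull-back of a hyperplane. Then $(H+D)^k\zeta'>0$ by (b), and $D^{f'+1}=0$. So $k-f'\le2N+1$, that is, $f'\ge f$.

If the general member of $V$ has $s$ support points, then $f'\le n-s$ and $k\le\dim V\le n+s$. Hence either $s=N$ and $V=Y_\mu$ for some $\mu$, or $s=N+1$ and $V$ is generically a union of whole fibers of $\rho$. If $\dim V=k$, it follows that $\zeta$ is a positive multiple of the image of a prime divisor under some $\Psi_\lambda$.

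Otherwise $V=Y_\lambda$ with $N+1$ parts. Let $V'$ be a resolution of $\widehat Y_\lambda$ with a morphism $\psi:V'\to X_{N+1}$. Now $\zeta'$ is a divisor class. On a very general fiber of $\psi$ it is pseudoeffective of degree zero, and hence numerically trivial. Since $V'$ and the generic fiber are rational, $\zeta'$ is represented by an $\mathbb R$-divisor with no component dominating $X_{N+1}$.

Take the preimage of a general complete intersection curve of $X_{N+1}$, and cut it by $f-1$ general members of a very ample system $|D'|$. We obtain a smooth surface fibered over the curve with connected fibers. On it, $\zeta'$ is supported in fibers, and $\zeta'^2\ge0$ by (a). By Zariski's lemma, $\zeta'$ restricts to a combination of whole fibers. Therefore
$$\zeta'=\psi^*G+G_1,$$
where $\psi({\rm Supp}\,G_1)$ has codimension at least two.

The components of $G_1$ are contracted in $\widehat Y_\lambda$, by the statement in italics above. So $\zeta=\Psi_\lambda(G)$. Finally, $G$ is a positive multiple of $\psi_*(D'^f\zeta')$, which is pseudoeffective. ∎

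**Corollary 6.3.** *Suppose that $\lambda_0>\lambda_i$ for all $i\ge1$. Let ${\rm res}_\lambda$ be the restriction from $X_{N+1}$ to $\widetilde X$, followed by averaging over the permutations preserving $\lambda$. There are a rational subspace $U\subset H_{2(n+N)}(X^{[n]},\mathbb R)$ and a rational linear map $\Phi$ such that*
$$\Phi\big(U\cap\overline{\rm Eff}_{n+N}(X^{[n]})\big)={\rm res}_\lambda\big(\overline{\rm Eff}{}^1(X_{N+1})\big).$$

*Proof.* The partition $\lambda^{ij}$ determines the pair of numbers $\{\lambda_i,\lambda_j\}$. So ${\rm res}_\lambda(G)$ can be read from the coefficients of $\Psi_\lambda(G)$ at the Nakajima classes proportional to $\Psi_\lambda(h_0)$ and the $\Psi_\lambda(\Delta_{0i})$. Define $\Phi$ by these coefficients, so that $\Phi\Psi_\lambda={\rm res}_\lambda$. Let $U$ be the image of $\Psi_\lambda$. The inclusion $\supset$ is then clear.

By Theorem 6.2, a pseudoeffective class in $U$ has the form $\sum_\mu\Psi_\mu(G_\mu)$ with every $G_\mu$ pseudoeffective. For $\mu\ne\lambda$, comparing Nakajima coefficients shows that all the $d_i$ of $G_\mu$ vanish. So $G_\mu$ is a nonnegative combination of the $\Delta_{ij}$. Hence $\Phi\Psi_\mu(G_\mu)$ is a nonnegative combination of the ${\rm res}_\lambda(\Delta_{0i})$. ∎

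## 7. The cones of cycles of dimension at least 22

Corollary 6.3 concerns cycles of dimension greater than $n$. To reach smaller dimensions we use only the classes (2.1), which do not see a part of the scheme supported at a fixed point.

Let $\varepsilon_j$ be the $j$-th elementary symmetric function of the $h_b$. It is a polynomial in $H$ and $P$, since $h_b^3=0$. Put
$$\Xi=H^{N-1}\big(Q\varepsilon_{N+1}-2\bar Q\varepsilon_N\big).$$

**Proposition 7.1.** *There are positive rational numbers $c',c''$, depending only on $N$, such that $\Phi(\zeta)=(c'QP^N\zeta,\ -c''Q^2P^{N-1}\zeta)$ has the following properties.*

(i) *For $n=N+2$ and $\Psi=\Psi_{(2,1^N)}$, we have $\Phi\Psi=\kappa$. Moreover, $H^{2N+2}$ and $\Xi$ vanish on the image of $\Psi$.*

(ii) *For every $n$, if $\zeta\in\overline{\rm Eff}_{2N+2}(X^{[n]})$ and $H^{2N+2}\zeta=\Xi\zeta=0$, then $\Phi(\zeta)\in\mathcal K_N$.*

*Proof.* The proof is divided into four steps. In the first three, $\zeta$ is the push-forward of a generic class $\zeta'$ of dimension $2N+2$ with $H^{2N+2}\zeta'=0$, under a family $V'\to X^{[n]}$ which is generically finite onto its image.

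We also suppose that the general member is $Z_1+\dots+Z_s$, where $Z_i$ is a family of length $\mu_i$ supported at $q_i:V'\to X$, the $q_i$ are distinct, and all partial sums extend to families. For extremal $\zeta$ with $H^{2N+2}\zeta=0$, all this can be arranged by Lemma 6.1.

*Step 1.* Let $h_i$ now be the pull-back of a line by $q_i$, and put $\delta_i=c_1(E_0(Z_i))$. The class
$$\tilde\delta_i=\delta_i+\mu_i(\mu_i-1)h_i=c_1\big(E_{\mu_i-1}(Z_i)\big)$$
is nef, and $\sum(\tilde\delta_i+h_i)$ is big. We have
$$H=\sum\mu_ih_i,\quad P=\sum\mu_ih_i^2,\quad Q=\sum(\delta_i-R_i)h_i,\quad\bar Q=\sum(\delta_i-R_i)h_i^2.\tag{7.2}$$
Here $R_i$ is the degeneracy divisor of the map
$$E_0(Z_1+\dots+Z_i)\to E_0(Z_1+\dots+Z_{i-1})\oplus E_0(Z_i).$$
A component $R$ of $R_u$ lies in $\{q_u=q_v\}$ for some $v\ne u$. Using the section $\det(o,q_u,q_v)$ for a general point $o$, we get
$$h_uR=h_vR,\qquad h_u+h_v-R\ \text{ is effective}.\tag{7.3}$$

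Let $M$ be a monomial of degree $2N+1$ in the $h_i$. By (a) and (7.3), $RM\zeta'=0$. Also $\delta_iM\zeta'=\tilde\delta_iM\zeta'\ge0$. It follows that
$$QP^N\zeta=\sum_i\delta_ih_iP^N\zeta'\ge0,\qquad\Xi\zeta=\sum_{\mu_i\ge2}\delta_ih_iH^{N-1}\varepsilon^{(i)}\zeta'\ge0,$$
where $\varepsilon^{(i)}$ is the part of degree $N+1$ of $(1+h_i)^{\mu_i-2}\prod_{j\ne i}(1+h_j)^{\mu_j}$. In particular, the conditions in (ii) define a face, and $\Xi\zeta=0$ when $n=N+2$.

From now on assume that $\Xi\zeta=0$. Then every monomial term in the above expression for $\Xi\zeta$ vanishes. So if $M=\prod h_i^{a_i}$ satisfies $a_c\ge1$ and $\delta_cM\zeta'>0$, then $\mu_c\ge2$ and
$$\min(a_c,\mu_c-1)+\sum_{i\ne c}\min(a_i,\mu_i)\le N+1.\tag{7.4}$$

*Step 2.* Assume in addition that $h_i\zeta'\ne0$ for all $i$. Call a monomial $M$ of degree $2N+1$ in the $h_i$ *active* if $M\zeta'\ne0$. For a set $I$ of $N-1$ indices, put $M_I=\prod_{i\in I}h_i^2$.

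**Claim.** *If $Rh_uh_wM_I\zeta'\ne0$ for some $u,w,I$ and some component $R$ of $R_u$, then there are at least two active monomials, and $n=N+2$.*

We apply (c) to the nef classes $h_i,\tilde\delta_i$. No member of $\mathcal J$ involves only the $h_i$. By (b), each active $M$ satisfies $\tilde\delta_cM\in\mathcal J$ for some $c$, and by (c) the same $c$ serves for all active $M$. By (b) again, each $h_l$ occurs in some member of $\mathcal J$. So by (c), if $M$ is active and does not involve $h_l$, then $Mh_l/h_j$ is active for some $j$. We draw two conclusions.

1. Every active monomial involves exactly $N+1$ indices. It involves at least that many because $h_i^3=0$. If it involved more, we could exchange $h_c$ into it if necessary, and contradict (7.4).
2. For distinct $u,v,w\notin I$, the monomials $h_u^2h_wM_I$ and $h_v^2h_wM_I$ are not both active. Otherwise $h_uh_vh_wM_I$ would be active by (c), contradicting conclusion 1.

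Now let $R\subset\{q_u=q_v\}$ be as in the Claim. Then $u,v,w\notin I$. By (a) and (7.3), both $(h_u+h_v)h_uh_wM_I\zeta'$ and $(h_u+h_v)h_vh_wM_I\zeta'$ are nonzero. The two conclusions force $w\in\{u,v\}$. Applying (7.3) once more, we see that
$$h_u^2h_vM_I\quad\text{and}\quad h_uh_v^2M_I$$
are both active.

Suppose that there is an index $l\notin I\cup\{u,v\}$, and exchange $h_l$ into these two monomials. By conclusion 1, the results are $h_u^2h_lM_I$ and $h_v^2h_lM_I$. This contradicts conclusion 2. So $s=N+1$.

Every index has exponent $2$ in one of the two active monomials. Hence (7.4) gives $\mu_c=2$, and $\mu_i=1$ for $i\ne c$. This proves the Claim.

*Step 3.* Suppose that all the classes $Rh_uh_wM_I\zeta'$ vanish. By (7.2),
$$Q^2P^{N-1}\zeta=\Big(\sum\delta_ih_i\Big)^2P^{N-1}\zeta'.$$
Replacing each $\delta_i$ by $\tilde\delta_i$ changes the right side by multiples of the numbers $\mu_v(\mu_v-1)\delta_uh_uh_v^2M_I\zeta'$. These vanish by (7.4). Therefore $Q^2P^{N-1}\zeta\ge0$.

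*Step 4.* We prove (i). For $i,j\ge1$, the classes $\Psi(h_0)$, $\Psi(h_i)$, $\Psi(\Delta_{0i})$ and $\Psi(\Delta_{ij})$ are positive multiples of the images of
$$M_2(L)\times X^N,\quad M_2(X)\times L\times X^{N-1},\quad M_3(X)\times X^{N-1},\quad M_2(X)^2\times X^{N-2}.$$
Apply the previous steps to the fundamental class of a suitable resolution of each product. The classes $H^{2N+2}$ and $\Xi$ vanish, and there is at most one active monomial. So the two numbers in $\Phi$ are $(\sum\delta_ih_i)P^N$ and $(\sum\delta_ih_i)^2P^{N-1}$, computed on the product.

The former is positive on the first product, and the latter is positive on the third. All the other values vanish for degree reasons. This determines $c'$ and $c''$, and proves (i).

We prove (ii) by induction on $n$. By Step 1, we may assume that $\zeta$ is extremal. If $h_i\zeta'=0$ for some $i$, renumber so that $i=s$. By (7.2), every polynomial in $H,P,Q,\bar Q$ has the same value on $\zeta$ as on the push-forward of $\zeta'$ to $X^{[n-\mu_s]}$. So we conclude by induction.

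Otherwise, Steps 2 and 3 apply. If $n=N+2$, then (ii) follows from Theorem 6.2 and (i). If $n\ne N+2$, then $\Phi(\zeta)$ is a nonnegative combination of $(1,0)=\kappa(h_0)$ and $(0,-1)=\kappa(\Delta_{01})$. ∎

**Theorem 7.5.** *Let $2N+2\le k\le n+N$. Then a rational linear map sends the intersection of $\overline{\rm Eff}_k(X^{[n]})$ with a rational subspace onto a dense subcone of $\mathcal K_N$.*

*Proof.* If $k=n+N$, apply Corollary 6.3 to $\lambda=(n-N,1^N)$.

Otherwise, put $j=k-2N-2$, so that $0\le j\le n-N-3$. Let $D=A+H$. On the subspace
$$U=\{\zeta\mid H^{2N+2}D^j\zeta=\Xi D^j\zeta=0\},$$
consider the map $\zeta\mapsto\Phi(D^j\zeta)$. By Proposition 7.1 (ii), it sends the pseudoeffective classes of $U$ into $\mathcal K_N$.

Let $G\subset X_{N+1}$ be a prime divisor. Then $\Psi(G)$ is a positive multiple of the class of a subvariety $Y\subset X^{[N+2]}$. Choose a general point $o\in X$ and a $j$-dimensional subvariety $\Gamma\subset M_{n-N-2}(o)$. Let $\zeta$ be the class of the closure of the set of disjoint unions $Z+Z'$ with $Z\in Y$ and $Z'\in\Gamma$.

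On a resolution of this subvariety, the classes (2.1) are pulled back from $Y$. So their top-degree products on $D^j\zeta$ are those on $Y$, multiplied by one positive constant. By Proposition 7.1 (i), $\zeta\in U$ and $\Phi(D^j\zeta)$ is a positive multiple of $\kappa(G)$. These vectors span a dense subcone of $\mathcal K_N$. ∎

*Proof of Theorem B.* Put $N=\lfloor k/2\rfloor-1$. Then $N\ge10$ and $2N+2\le k\le n+N$. Suppose that $\overline{\rm Eff}_k(X^{[n]})$ is rational polyhedral. Then so is the subcone in Theorem 7.5. Hence $\mathcal K_N$ is closed and rational polyhedral. By (5.3), $N$ is a square. This contradicts Proposition 5.4. ∎

*Proof of Theorem C.* Suppose that $\overline{\rm Eff}_k(X^{[n]})$ is polyhedral. If $34\le k\le n+16$, then $\mathcal K_{16}$ is closed by Theorem 7.5. This contradicts Proposition 5.4.

It remains to treat $n+10\le k\le2n-4$. Put $N=k-n$ and $\lambda=(n-N-1,2,1^{N-1})$. By Corollary 6.3, the classes in $\overline{\rm Eff}{}^1(\widetilde X)$ which are symmetric in $C_2,\dots,C_N$ form a three-dimensional polyhedral cone. By Lemma 5.2, $\omega$ spans an extremal ray of this cone.

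The cone contains the round cone of symmetric classes with nonnegative degree and square, and $\omega$ lies on the boundary of the round cone. So there is only one supporting plane at $\omega$. But an extremal ray of a three-dimensional polyhedral cone lies on two facets. ∎

**Remark 7.6.** For $34\le k\le2n-19$, non-polyhedrality needs only the classical case $N=16$ of Theorem 5.1. For $k\le n+16$ this was shown above. For $k>n+16$, apply Corollary 6.3 to $\lambda=(2n-k-16,\,2^{16},\,1^{k-n-16})$, and project to $(d_0,\sum_{i\le16}m_{0i})$. Giving general values to the remaining variables of a form shows that the image is $\mathcal K_{16}$, which is not closed.
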